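\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Area}{\operatorname{Area}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\grp}[1]{\langle #1\rangle}

\title{Presenting parabolic subgroups by counting corridors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dahmani and Guirardel proved that the parabolic subgroups of a finitely presented relatively hyperbolic group are finitely presented. We deduce this directly from the linear relative isoperimetric inequality, by counting the cells of a Van Kampen diagram level by level. No hyperbolic geometry is used. If the isoperimetric constant is $K$, relators of length at most $6K(K+1)$ suffice. The same method recovers their two algorithms.
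\end{abstract}

Let $G$ be hyperbolic relative to subgroups $H_1,\dots,H_n$: it has a finite presentation relative to these subgroups, and this presentation satisfies a linear isoperimetric inequality. Osin proved that finite generation passes from $G$ to the $H_i$, and asked whether finite presentability does too \cite[Problem 5.1]{Osin}. Dahmani and Guirardel showed that it does, and that the presentations can be computed \cite{DG}. We give a short proof of their three theorems.

\begin{mainthm}\label{th_fp}
If a finitely presented group is hyperbolic relative to $H_1,\dots,H_n$, then the groups $H_1,\dots,H_n$ are finitely presented.
\end{mainthm}

More precisely, let $K$ be an isoperimetric constant for the relative presentation $X_\infty$ of Section \ref{sec_relative}. Then $H_i$ is defined by its relations of length at most $6K(K+1)$. The bound in \cite[Cor.~3.3]{DG} is $10^{26}\max(K,10^6)^5$.

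\begin{mainthm}\label{th_detect}
There is an algorithm which, given a finite presentation of a group $G$, a solution to its word problem, and finite subsets $S_1,\dots,S_n$ of $G$, halts exactly when $G$ is hyperbolic relative to $\grp{S_1},\dots,\grp{S_n}$.

When it halts, it returns an isoperimetric constant for $X_\infty$ and a finite presentation of every $\grp{S_i}$, and it tells which of these subgroups are proper.
\end{mainthm}

The subgroups themselves may be left for the algorithm to find.

\begin{mainthm}\label{th_search}
There is an algorithm which, given a finite presentation of a group $G$, a solution to its word problem, and a Turing machine enumerating finite presentations of the groups in a class $\calC$, halts exactly when $G$ is hyperbolic relative to a finite family of proper subgroups belonging to $\calC$.

When it halts, it returns generating sets and finite presentations for such a family, together with an isoperimetric constant.
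\end{mainthm}

The proof of Theorem \ref{th_fp} in \cite{DG} combines surgery on diagrams over truncated presentations with Papasoglu's local-to-global theorem. Gerasimov and Potyagailo later generalized the result using convergence actions \cite{GP}. The shortest earlier argument that we know is that of Dahmani, Guirardel and Osin \cite[Th.~4.31, Cor.~4.32]{DGO}, which applies to all hyperbolically embedded subgroups. They show that a nearest point projection $G\to H_i$ is Lipschitz (see also \cite{Sisto}), and apply Alonso's theorem on quasi-retracts \cite{Alonso}. The difficulty then lies in the Lipschitz bound, which is a case of Farb's bounded coset penetration \cite{Farb}. To reach it from the isoperimetric inequality along their route, one first proves that the relative Cayley graph has thin triangles, and then bounds the isolated components of geodesic polygons.

We keep the projection of \cite{DGO} and the concluding argument of \cite{Alonso}. Our contribution is the proof of Proposition \ref{prop_lipschitz}, which replaces the two geometric steps by a single use of the isoperimetric inequality. Two geodesics leaving $H_i$ are joined at the first level where they come $2K$-close. Each earlier level adds $2$ to the length of the resulting loop, but more than $2K$ to its area. So only a bounded area is left to separate the two starting points. Counting cells by levels is itself a classical device, see \cite{Gromov} and \cite[III.H.2.9]{BH}.

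Section \ref{sec_setting} fixes the definitions, and Section \ref{sec_corridors} does the counting. In Section \ref{sec_conseq}, Theorems \ref{th_fp}, \ref{th_detect} and \ref{th_search} are obtained as Corollaries \ref{cor_fp}, \ref{cor_detect} and \ref{cor_search}. The whole proof of Theorem \ref{th_fp} consists of Lemmas \ref{lem_cone} and \ref{lem_corridor}, Proposition \ref{prop_lipschitz} and Corollary \ref{cor_fp}. The other statements that we prove serve only for the algorithms.

\section{Setting}\label{sec_setting}

\subsection{Area}

A combinatorial $2$-complex is \emph{triangular} if each of its $2$-cells (\emph{cells}, for short) has at most three sides. Paths are edge paths, and loops are closed paths. Distances are measured in the $1$-skeleton, with edges of length $1$.

A \emph{diagram} for a loop $\gamma$ in a complex $Z$ is a finite contractible planar $2$-complex $D$, with a combinatorial map to $Z$ sending the boundary path of $D$ to $\gamma$. The least number of cells of such a diagram is $\Area(\gamma)$. By Van Kampen's lemma \cite[Ch.~V]{LS}, this is also the least $m$ such that $\gamma$ is, up to backtracks, a product of $m$ conjugates of boundaries of cells. Consequently, if a map $\varphi$ between $1$-skeleta sends vertices to vertices, edges to paths, and boundaries of cells to loops of area at most $a$, then
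\begin{equation}\label{eq_map}
\Area(\varphi(\gamma))\leq a\Area(\gamma).
\end{equation}
An integer $K\geq1$ is an \emph{isoperimetric constant} for $Z$ if $\Area(\gamma)\leq K\length(\gamma)$ for every loop $\gamma$.

\subsection{The relative presentation}\label{sec_relative}

Let $G$ be finitely presented, and let $H_1,\dots,H_n$ be subgroups with finite generating sets $S_1,\dots,S_n$. By adding generators and subdividing relators, one effectively obtains a finite presentation $G=\grp{S\mid\calR}$ in which $S$ contains every $S_i$ and all relators have length at most $3$. Let $X$ be its Cayley complex. It is simply connected, and it contains the Cayley graph $\Gamma_i$ of $(H_i,S_i)$.

Take disjoint copies $\tilde H_i=\{\tilde h: h\in H_i\}$ of the sets $H_i$. The \emph{relative presentation} $X_\infty$ of $G$ has generators $S\sqcup\tilde H_1\sqcup\dots\sqcup\tilde H_n$ and three kinds of relators:
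\begin{itemize}
\item the elements of $\calR$;
\item for each $i$ and each $s\in S_i$, the word $\tilde s^{-1}s$, where $\tilde s\in\tilde H_i$;
\item for each $i$, the \emph{table relators}, that is, the products of at most three letters of $\tilde H_i$ that are trivial in $H_i$.
\end{itemize}
We also write $X_\infty$ for the Cayley complex of this presentation.

Our starting point is the same as in \cite{DG}. The second assertion below is Osin's definition, together with its independence of the chosen presentation.

\begin{theo}[{\cite[Prop.~2.29, Th.~2.34]{Osin}}]\label{th_osin}
The parabolic subgroups of a finitely generated relatively hyperbolic group are finitely generated. In the situation above, $G$ is hyperbolic relative to $H_1,\dots,H_n$ if and only if $X_\infty$ has an isoperimetric constant.
\end{theo}

\subsection{Coning off}

We work in the coned-off Cayley complex $\hat X$ of Groves and Manning \cite[Def.~2.47]{GM}. For each $i$ and each coset $gH_i$, attach to $X$ the cone over the graph $g\Gamma_i$. This adds a \emph{cone vertex}, an edge joining it to each element of $gH_i$, and a \emph{cone triangle} over each edge of $g\Gamma_i$. The complex $\hat X$ is triangular. The next two lemmas are standard (compare \cite{GM,HMS}).

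Let $\varphi$ be the map from the $1$-skeleton of $X_\infty$ to that of $\hat X$ which fixes the vertices and the edges labeled in $S$, and sends the edge from $g$ to $gh$ labeled $\tilde h\in\tilde H_i$ to the path of length $2$ through the cone vertex of $gH_i$.

\begin{lemma}\label{lem_cone}
Every loop $w$ of $X_\infty$ satisfies $\Area(\varphi(w))\leq\Area(w)$. The complex $\hat X$ is simply connected, and any isoperimetric constant for $X_\infty$ is one for $\hat X$.
\end{lemma}

\begin{proof}
The three kinds of relators are sent respectively to the boundary of a cell of $X$, to the boundary of a cone triangle, and to a loop in the tree formed by the edges at one cone vertex. So \eqref{eq_map} applies with $a=1$. No two cone vertices are adjacent, so every nonconstant loop $\gamma$ of $\hat X$ is, after a change of base point, of the form $\varphi(w)$ with $\length(w)\leq\length(\gamma)$. The lemma follows.
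\end{proof}

\begin{lemma}\label{lem_converse}
If $K$ is an isoperimetric constant for $\hat X$, then $6K+2$ is one for $X_\infty$.
\end{lemma}

\begin{proof}
For $x,h\in H_i$, the word $\tilde x\,\tilde h\,(\widetilde{xh})^{-1}$ has area at most $2$ in $X_\infty$. Choose a point $b$ in each coset of each $H_i$. Define a map $\psi$ from the $1$-skeleton of $\hat X$ to that of $X_\infty$ as follows. It fixes the $1$-skeleton of $X$, sends the cone vertex of $bH_i$ to $b$, and sends the edge from this cone vertex to $bx$ to the edge from $b$ to $bx$ labeled $\tilde x$.

The boundary of a cone triangle is sent to a loop labeled $\tilde x\,s\,(\widetilde{xs})^{-1}$, so \eqref{eq_map} applies to $\psi$ with $a=3$. The map $\psi\varphi$ replaces each edge labeled $\tilde h$ by a path labeled $\tilde x^{-1}\,\widetilde{xh}$, and undoing this costs at most two cells. Hence, for every loop $w$ of $X_\infty$,
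\[
\Area(w)\leq 2\length(w)+3\Area(\varphi(w))\leq(2+6K)\length(w).\qedhere
\]
\end{proof}

\begin{rem}
Osin does not count the table relators in the area. Since $\varphi$ sends them to loops of area $0$, Lemma \ref{lem_cone} also holds with his convention. By Lemma \ref{lem_converse}, the two conventions therefore define the same notion of relative hyperbolicity.
\end{rem}

\section{Corridors}\label{sec_corridors}

\subsection{Heights and levels}

Fix a vertex $v$ in a connected triangular complex $Z$. The \emph{height} of a vertex is its distance to $v$. An edge has \emph{level} $t$ if its endpoints have heights $t$ and $t+1$; we call them its \emph{lower} and \emph{upper} endpoints. A cell has level $t$ if one of its sides does. Diagrams inherit heights and levels from $Z$.

Any two corners of a cell are joined by a side, so their heights differ by at most $1$. Thus a cell has at most one level. A cell of level $t$ has exactly two sides of level $t$, and its third side, if any, joins two vertices of equal height.

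\begin{lemma}\label{lem_corridor}
Let $D$ be a diagram for a loop $\gamma$, and let $n_t$ be its number of cells of level $t$. The occurrences in $\gamma$ of edges of level $t$ can be grouped in pairs so that, in each pair,
\begin{itemize}
\item the lower endpoints are joined by a path whose vertices have height $t$;
\item the upper endpoints are joined by a path whose vertices have height $t+1$.
\end{itemize}
Both paths have length at most $n_t$, and consist of sides of cells of level $t$.
\end{lemma}

\begin{proof}
Enter $D$ through a boundary edge of level $t$. Each time a cell is entered, leave it through its other side of level $t$. This process is reversible, so it visits no cell twice, and it ends by leaving $D$ through another occurrence of a boundary edge of level $t$. This defines the pairs. The cells crossed form a \emph{corridor}, possibly empty. When a cell is crossed, each endpoint of the current edge either stays fixed or moves along the third side of the cell. This gives the two paths.
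\end{proof}

\subsection{Projection to a parabolic subgroup}

Fix $i$, and measure heights in $\hat X$ from the cone vertex $v$ of the coset $H_i$. The vertices of height $1$ are the elements of $H_i$, and the cells of level $0$ are the cone triangles over the edges of $\Gamma_i$.

For each $g\in G$, choose a geodesic from $v$ to $g$, and let $\pi(g)\in H_i$ be its vertex of height $1$. Note that $\pi(h)=h$ for $h\in H_i$. Here is the main step.

\begin{prop}\label{prop_lipschitz}
Let $K$ be an isoperimetric constant for $\hat X$. If $g$ and $g'$ are the endpoints of an edge of $X$, then $\pi(g)$ and $\pi(g')$ are at distance at most $2K(K+1)$ in $\Gamma_i$.
\end{prop}

\begin{proof}
Let $\alpha$ and $\beta$ be the chosen geodesics from $v$ to $g$ and $g'$, parametrized by height. Say that an integer $t\geq1$ is \emph{good} if $\alpha(t)$ and $\beta(t)$ are defined, and are joined by a path of length at most $2K$ whose vertices have height at least $t$. The smaller of the heights of $g$ and $g'$ is good: use the edge between $g$ and $g'$, together with the last edge of the longer geodesic if the heights differ.

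Let $t$ be the least good integer, and let $p$ be a corresponding path. The loop $\alpha|_{[0,t]}\cdot p\cdot(\beta|_{[0,t]})^{-1}$ has a diagram with at most $K(2t+2K)$ cells. Let $n_j$ be the number of those of level $j$.

For $0\leq j<t$, this loop crosses level $j$ exactly twice, along $\alpha|_{[j,j+1]}$ and $\beta|_{[j,j+1]}$. So these two edges are paired in Lemma \ref{lem_corridor}. If $0<j<t$, then $j$ is not good, and the path between the lower endpoints shows that $n_j>2K$. Therefore
\[
n_0\leq K(2t+2K)-2K(t-1)=2K(K+1).
\]
For $j=0$, the path between the upper endpoints lies in $\Gamma_i$, joins $\pi(g)$ to $\pi(g')$, and has length at most $n_0$.
\end{proof}

The reader interested only in Theorem \ref{th_fp} can now go to Corollary \ref{cor_fp}.

\subsection{Reduction to small disks}

The algorithms need a form of Gromov's local-to-global principle \cite{Gromov,Bowditch,Papasoglu}; see \cite[Appendix 2]{BHK} for a version for simplicial complexes. The usual strategy is to show that a minimal counterexample has no shortcut, and hence has too much area near its boundary. Lemma \ref{lem_corridor} makes this short enough to include. We call a diagram a \emph{disk} if it is homeomorphic to a closed disk.

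\begin{prop}\label{prop_local}
Let $Z$ be a simply connected triangular complex, and let $k\geq1$ be an integer. Suppose that $\Area(\gamma)\leq k\length(\gamma)$ whenever $\gamma$ bounds a disk with at most $12000k^2$ cells. Then $2k$ is an isoperimetric constant for $Z$.
\end{prop}

\begin{proof}
Put $r=150k$ and $f(L)=\max\{kL,\,2k(L-4r)\}$. The function $f$ is increasing and convex with $f(0)=0$, hence superadditive. Moreover $f(L)\leq2kL$, and $f(L)=2k(L-4r)$ for $L\geq8r$.

Suppose that some loop $\gamma$ has $\Area(\gamma)>f(\length(\gamma))$. Choose it with least area $A$, and then with least length $L$. Let $D$ be a diagram for $\gamma$ with $A$ cells. Removing a cell adjacent to the boundary, together with one of its boundary edges, gives a loop of smaller area and of length at most $L+1$. So
\begin{equation}\label{eq_upper}
A\leq f(L+1)+1\leq5kL.
\end{equation}
Minimality also shows that if $D$ is cut, at a vertex or along a simple path, into two diagrams with boundary lengths $L_1,L_2<L$, then
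\begin{equation}\label{eq_cut}
f(L)<A\leq f(L_1)+f(L_2).
\end{equation}
If the boundary path visited a vertex of $D$ twice, we could cut there with $L_1+L_2=L$, contradicting superadditivity. So $D$ is a disk. Since $A>kL$, the hypothesis gives $A>12000k^2$, and \eqref{eq_upper} gives $L>16r$.

\smallskip
\emph{There is no shortcut.} Consider two distinct boundary vertices, at distance $d$ in $D$ and at distance $\ell\leq L/2$ along $\partial D$. We claim that
\begin{equation}\label{eq_shortcut}
d>\min\{\ell/3,\,2r\}.
\end{equation}
If not, cut $D$ along a geodesic between them. The boundary lengths $L_1=\ell+d$ and $L_2=L-\ell+d$ are less than $L$. The inequalities $d\leq\ell/3$ and $d\leq2r$ give $f(L_1)\leq2k(\ell-d)$. Since $L_2>8r$, we have $f(L_2)=f(L)-2k(\ell-d)$. This contradicts \eqref{eq_cut}.

\smallskip
\emph{There are many cells near each boundary vertex.} Fix a boundary vertex $x$. Apply Lemma \ref{lem_corridor} to the complex $D$ itself, with heights measured in $D$ from $x$. Let $0\leq t<r$. By \eqref{eq_shortcut}, every boundary edge of level $t$ lies in one of the two boundary arcs of length $3r$ starting at $x$, and both arcs end at height greater than $r$. So each arc contains an odd number of edges of level $t$, and some pair has one edge in each arc.

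The lower endpoints of this pair have height $t$, and $6r<L/2$, so they are at least $2t$ apart along $\partial D$. They are at most $n_t$ apart in $D$, so \eqref{eq_shortcut} gives $n_t\geq2t/3$. Summing over $t$, we find at least $r(r-1)/3$ cells all of whose vertices are within distance $r$ of $x$.

\smallskip
Finally, choose $\lfloor L/(6r)\rfloor\geq L/(9r)$ boundary vertices, pairwise at least $6r$ apart along $\partial D$. By \eqref{eq_shortcut} they are more than $2r$ apart in $D$, so no cell is counted for two of them. Thus $A\geq(r-1)L/27>5kL$, contradicting \eqref{eq_upper}.
\end{proof}

\section{Consequences}\label{sec_conseq}

In view of Theorem \ref{th_osin}, the following statement proves Theorem \ref{th_fp}. The argument is the two-dimensional case of Alonso's \cite{Alonso}.

\begin{coro}\label{cor_fp}
Let $K$ be an isoperimetric constant for $X_\infty$. Then $H_i$ is presented by the generators $S_i$ and the words over $S_i^{\pm1}$ of length at most $6K(K+1)$ that are trivial in $G$.
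\end{coro}

\begin{proof}
Let $Y$ be obtained from $\Gamma_i$ by attaching a $2$-cell along every loop of length at most $6K(K+1)$. We must show that every loop of $\Gamma_i$ is null-homotopic in $Y$.

By Lemma \ref{lem_cone} and Proposition \ref{prop_lipschitz}, we can extend $\pi:G\to H_i$ by sending each edge of $X$ to a path of length at most $2K(K+1)$ in $\Gamma_i$, each edge of $\Gamma_i$ being sent to itself. The cells of $X$ have at most three sides, so $\pi$ extends further to a continuous map $X\to Y$, which is the identity on $\Gamma_i$. Every loop of $\Gamma_i$ is null-homotopic in $X$, hence in $Y$.
\end{proof}

We turn to the algorithms. As in \cite{Dahmani,DG}, they test the isoperimetric inequality on a finite set of words. Here the finiteness comes from the fact that small disks in $\hat X$ have only finitely many possible boundaries up to translation (compare \cite[Section 2]{HMS}).

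For an integer $k\geq1$, put $N=12000k^2$. Let $\calW_k$ be the finite set of words in the generators of $X_\infty$ and their inverses that are trivial in $G$, have length at most $3N$, and involve a letter $\tilde h\in\tilde H_i$ only if $h$ has length at most $N$ over $S_i^{\pm1}$.

\begin{lemma}\label{lem_test}
If $\Area(w)\leq k\length(w)$ in $X_\infty$ for every $w\in\calW_k$, then $12k+2$ is an isoperimetric constant for $X_\infty$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a loop of $\hat X$ bounding a disk $D$ with at most $N$ cells. Its length is at most $3N$. Suppose that $\gamma$ goes from $g$ to $gh$ through the cone vertex of $gH_i$. Since $D$ is a disk, the cells at the corresponding boundary vertex form a single fan of cone triangles. Their opposite sides form a path of length at most $N$ from $g$ to $gh$ in $g\Gamma_i$.

Thus, up to base point and translation, $\gamma=\varphi(w)$ for some $w\in\calW_k$. By Lemma \ref{lem_cone},
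\[
\Area(\gamma)\leq\Area(w)\leq k\length(w)\leq k\length(\gamma).
\]
By Proposition \ref{prop_local}, $2k$ is an isoperimetric constant for $\hat X$. Now apply Lemma \ref{lem_converse}.
\end{proof}

\begin{coro}\label{cor_detect}
An algorithm as in Theorem \ref{th_detect} exists.
\end{coro}

\begin{proof}
Put $H_i=\grp{S_i}$ and compute a presentation $\grp{S\mid\calR}$ as in Section \ref{sec_relative}. Using the word problem, name each element of $H_i$ by the first word over $S_i^{\pm1}$ that represents it in shortlex order. We can then enumerate the generators and relators of $X_\infty$, and compute each set $\calW_k$.

For all $k$ in parallel, search for an expression of each $w\in\calW_k$ as a product, in the free group, of at most $k\length(w)$ conjugates of relators and their inverses. Stop when, for some $k$, all these finitely many searches have succeeded. If $X_\infty$ has an isoperimetric constant, the searches succeed for $k$ equal to that constant. Conversely, if they succeed for $k$, then $K=12k+2$ is an isoperimetric constant by Lemma \ref{lem_test}. By Theorem \ref{th_osin}, the procedure stops exactly when $G$ is hyperbolic relative to $H_1,\dots,H_n$.

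In that case, return $K$ and the presentations of Corollary \ref{cor_fp}, whose relators are listed using the word problem. Finally, $H_i=G$ if and only if every $s\in S$ lies in $H_i$. If $s\in H_i$, then $\pi$ fixes both $1$ and $s$. By Proposition \ref{prop_lipschitz}, $s$ is then equal to a word of length at most $2K(K+1)$ over $S_i^{\pm1}$. So finitely many instances of the word problem decide whether $H_i=G$.
\end{proof}

The last deduction is the one made in \cite[Cor.~3.6]{DG}.

\begin{coro}\label{cor_search}
An algorithm as in Theorem \ref{th_search} exists.
\end{coro}

\begin{proof}
Run the algorithm of Corollary \ref{cor_detect} in parallel on all finite families of finite subsets of $G$. At the same time, apply all finite sequences of Tietze transformations to the outputs of the given Turing machine. This lists all finite presentations of groups in $\calC$. Stop when one of the runs has halted, has reported that its subgroups are all proper, and has returned presentations that have all appeared in the list. This happens exactly when a family as in Theorem \ref{th_search} exists, and that run supplies the required output.
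\end{proof}

\end{document}
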